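\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}
\numberwithin{equation}{section}

\title[Self-intersecting sections: dimension, curvature and groups]{Self-intersecting sections of polar actions:\texorpdfstring{\\}{ }dimension, curvature and groups}
\author{Claude}
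\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct metrics of nonnegative sectional curvature on $S^2\times S^4$
for which a linear action of $\U(2)$ is polar of cohomogeneity two and has
flat sections that intersect themselves, with any prescribed number of
branches. Among closed simply connected manifolds, the dimension and the
cohomogeneity of this example are minimal, and the curvature cannot be
positive. More generally, a polar action of cohomogeneity $k$ with
self-intersecting sections exists on some closed simply connected
$n$-manifold if and only if $n\geq6$ and $2\leq k\leq n-3$, and on a
nonnegatively curved one if and only if $2\leq k\leq n-4$. The compact
connected groups that occur are exactly those which are not products of
circles and copies of $\SU(2)$.
\end{abstract}

\maketitle

\section{Introduction}

Let a compact Lie group $G$ act isometrically on a complete Riemannian
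manifold $M$. A \emph{section} is an isometric immersion
$\iota\colon\Sigma\to M$ of a complete connected manifold whose image meets
all orbits, always at right angles. The action is \emph{polar} if a section
exists. As in \cite{GZ12}, a section may not factor through a nontrivial
covering of another one. We say that the sections \emph{self-intersect} if
$\iota$ is not injective. Since $G$ and its identity component have the same
sections, we assume throughout that $G$ is connected and acts effectively.

Grove and Ziller \cite{GZ12} asked whether self-intersections can occur,
especially on simply connected manifolds. They cannot in cohomogeneity one
\cite[Theorem~6.1]{AA93} or for asystatic actions \cite{GK16}. Wiesendorf
\cite{Wie26} recently answered the question with an action of $\SO(3)$ of
cohomogeneity three on a closed simply connected $6$-manifold, in which two
branches of a section cross. The orbit space of that action has three
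boundary components, and this rules out nonnegative curvature. Our first
result lowers the cohomogeneity to two, adds nonnegative curvature and
allows any number of branches, for an action that is linear.

\begin{theorem}\label{thm:example}
Let $\U(2)$ act on $S^2\times S^4\subset(\C\oplus\R)\times(\C^2\oplus\R)$ by
\begin{equation}\label{eq:linear}
 A\cdot\bigl((b,s),(v,y)\bigr)=\bigl((\det(A)\,b,s),(Av,y)\bigr).
\end{equation}
For every $m\in\{2,3,\dots,\infty\}$ there is an invariant metric of
nonnegative sectional curvature for which this action is polar of
cohomogeneity two, with a section $\iota\colon\Sigma\to S^2\times S^4$ such
that:
\begin{enumerate}
\item $\Sigma$ is a flat Klein bottle if $m<\infty$, and a flat cylinder if
$m=\infty$;
\item the self-intersection set consists of two disjoint circles;
\item each point of these circles has exactly $m$ preimages, and the
corresponding tangent planes are pairwise distinct.
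\end{enumerate}
\end{theorem}

For the product of the round metrics, the action \eqref{eq:linear} is polar
with embedded tori as sections. So injectivity depends on the metric and not
only on the $G$-manifold. The second result gives the exact range in which
self-intersections occur. It shows that in Theorem~\ref{thm:example} neither
the dimension nor the cohomogeneity can be lowered, and that the curvature
cannot be made positive.

\begin{theorem}\label{thm:range}
Consider polar actions of cohomogeneity $k$ with self-intersecting sections
on complete simply connected Riemannian $n$-manifolds $M$.
\begin{enumerate}
\item Such an action exists if and only if $2\leq k\leq n-3$.
\item One exists with $M$ closed if and only if $2\leq k\leq n-3$ and
$n\geq6$.
\item One exists with $\sec_M\geq0$ if and only if $2\leq k\leq n-4$. In
this range $M$ can be chosen to be a product of spheres.
\item None exists with $\sec_M>0$.
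\end{enumerate}
In \textup{(1)--(3)}, the number of branches through every
self-intersection point can be prescribed to be any
$m\in\{2,3,\dots,\infty\}$.
\end{theorem}

The groups can also be determined.

\begin{theorem}\label{thm:groups}
A compact connected Lie group has an effective polar action with
self-intersecting sections on a complete simply connected manifold if and
only if it is not isomorphic to $\SU(2)^i\times T^j$ with $i,j\geq0$. If
there is such an action, there is one on a closed simply connected manifold.
\end{theorem}

In Theorem~\ref{thm:example} the self-intersections come from holonomy. We
view $S^2\times S^4$ as an $S^4$-bundle over $S^2$. A section is swept out by
a great circle through the poles of the fiber as it is transported along a
closed geodesic of the base. After one turn it returns as a different great
circle through the same poles. The metrics are built from the nonnegatively
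curved disk bundles of Grove and Ziller \cite{GZ00}. Passing to the quotient
by a freely acting normal subgroup is a known source of polar actions; see
\cite[Theorem~B]{GZ12} and \cite[Section~1]{Goz15}. The remaining examples
are obtained by applying the construction of \cite{Wie26}, itself an
instance of \cite[Theorem~3.3]{GZ12}, to other groups and chambers.

The nonexistence statements rest on a criterion for injectivity in terms of
the polar group, Proposition~\ref{prop:criterion}. In positive curvature we
combine it with the reduction to the core \cite{GS00} and with a theorem of
Fang, Grove and Thorbergsson \cite{FGT17}. That theorem determines the
equivariant diffeomorphism type, as does Gozzi's classification in
dimensions at most five \cite{Goz15}. By Theorem~\ref{thm:example}, this
information does not by itself decide injectivity.

\section{The ambient manifolds and their metrics}\label{sec:ambient}

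\subsection{Disk bundles}\label{ssec:disk}
Let $Q$ be a bi-invariant metric on a compact Lie group $G$, and let
$K\subset G$ be a circle. Let $K$ act on a closed disk $D^2\subset\C$ through
an isomorphism $K\cong S^1$, and put $E_K=G\times_KD^2$. We identify
$\partial E_K$ with $G$. By \cite[Section~2]{GZ00}, for a suitable radius of
$D^2$ there is a $G$-invariant metric on $E_K$ with the following
properties. It has $\sec\geq0$, it equals $Q+dt^2$ near the boundary, and the
curves $t\mapsto[g,t]$, with $t$ real, are unit speed geodesics orthogonal
to the orbits.

We recall how it is obtained. Multiplying $Q$ by $4/3$ along the Lie algebra
of $K$ gives a left-invariant metric with $\sec\geq0$. On $D^2$ one takes
$dt^2+f(t)^2d\varphi^2$, where $f$ is concave, equals $t$ near the center, and
equals $\operatorname{length}_Q(K)/\pi$ near the boundary. The quotient
metric on $E_K$ then has the stated properties.

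If $s$ is the involution in $K$, then
\begin{equation}\label{eq:reflect}
 [s,t]=[e,-t].
\end{equation}

\subsection{Two circles}
Fix $k\geq2$, $m\in\{2,3,\dots,\infty\}$ and $a\in\{1,2\}$.
Theorem~\ref{thm:example} is the case $k=2$, $a=1$. Put
$\theta=\pi/(2am)$ if $m$ is finite, and let $\theta$ be an irrational
multiple of $\pi$ otherwise. For $z\in S^1$, let $D_\varphi(z)\in\U(2)$
multiply the vector $(\cos\varphi,\sin\varphi)$ by $z$ and fix its orthogonal
complement. We define a group $G$ and two circles in it by
\[
\begin{array}{llll}
 G=\U(2),& K_-=\{D_0(z)\},& K_+=\{D_\theta(z)\}&\text{if }a=1,\\[2pt]
 G=\U(2)\times S^1,\quad& K_-=\{(D_0(z),1)\},\quad&
 K_+=\{(D_\theta(z),z)\}\quad&\text{if }a=2.
\end{array}
\]
Let $L=\SU(2)\subset G$, and let $Z$ be the center of $G$. Then $G=ZL$ and
$Z\cap L=\{\pm1\}$. The $\U(2)$-components of the involutions
$s_\pm\in K_\pm$ are reflections in two lines at angle $\theta$. Hence
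\[
 h=(s_+s_-)^a
\]
lies in $L$ and is the real rotation through $2a\theta$. We identify $L$ with
the unit quaternions, regarding $\HH$ as the real span of $\SU(2)$. For
finite $m$ we have $h^m=-1$, and $h^j$ is real if and only if $m$ divides
$j$. For $m=\infty$, the power $h^j$ is real only if $j=0$.

Glue the two disk bundles by the identity of $G$ to obtain
\[
 P=E_{K_-}\cup_G E_{K_+}.
\]
This is a closed manifold with $\sec\geq0$ on which $G$ acts with
cohomogeneity one. The two radial curves through $e\in G$ join to a geodesic
$c\colon\R\to P$ orthogonal to the orbits, with $c(0)=[e,0]\in E_{K_-}$ and
$c(\ell)=[e,0]\in E_{K_+}$. By \eqref{eq:reflect}, we have $c(-t)=s_-c(t)$
and $c(2\ell-t)=s_+c(t)$. Thus $c(t+2\ell)=s_+s_-c(t)$, and with $T=2a\ell$
we get
\begin{equation}\label{eq:holonomy}
 c(t+T)=h\,c(t).
\end{equation}

The normal subgroup $L$ meets $K_\pm$ trivially, so it acts freely on $P$.
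The torus $G/L\cong T^a$ acts on $P/L$ with singular isotropy groups the
images of $K_\pm$. For $a=1$, both circles map isomorphically onto $T^1$. For
$a=2$, their images form a basis of $T^2$. Hence $P/L$ is $S^{a+1}$ with the
linear torus action. The curve $c|_{[0,\ell]}$ projects to half of a great
circle if $a=1$, and to a quarter of one if $a=2$. In both cases $c$ projects
to a great circle, traversed once in time $T$. Therefore
\begin{equation}\label{eq:simple}
 c(t')\in L\cdot c(t)\quad\Longleftrightarrow\quad t'-t\in T\Z.
\end{equation}

\subsection{The sphere bundle}
Let $S^{k+2}$ be the unit sphere in $\HH\oplus\R^{k-1}$. The group
$Z\times L\times L$ acts isometrically on the Riemannian product
$P\times S^{k+2}$ by
\begin{equation}\label{eq:big}
 (z,q,r)\cdot(p,x,y)=(zq\,p,\;rxq^{-1},\;y).
\end{equation}
The middle factor acts freely. Let $M$ be the quotient by this factor, with
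the submersion metric, and write its points as $[p,x,y]$. Thus
\begin{equation}\label{eq:relation}
 [qp,x,y]=[p,xq,y]\qquad\text{for }q\in L.
\end{equation}
By O'Neill's formula, $M$ has $\sec\geq0$. Every principal $\SU(2)$-bundle
over $S^2$ or $S^3$ is trivial, so $M$ is diffeomorphic to
$S^{a+1}\times S^{k+2}$.

The two outer factors act on $M$. The pair $(z,r)=(-1,-1)$ acts trivially,
so we obtain an isometric action of $G=(Z\times L)/\{\pm1\}$. Suppose that
$(z,r)$ fixes $[c(t),x,y]$, where $0<t<\ell$ and $x$ is real and nonzero.
Then $z\,c(t)=q\,c(t)$ and $rx=xq^{-1}$ for some $q\in L$. This gives $z=q$
and $r=q^{-1}$, so $zr=e$. The principal isotropy is therefore trivial, and
the cohomogeneity is $\dim M-\dim G=k$.

\subsection{The linear action}\label{ssec:linear}
For $a=1$ and $k=2$ we identify the action with \eqref{eq:linear}. The
circles $K_\pm$ are conjugate in $G$. So $P$ is obtained from two copies of
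$E_{K_-}$, glued by a right translation of $G$. As $G$ is connected, this
gluing map is equivariantly isotopic to the identity. Hence $P$ is
equivariantly diffeomorphic to $\U(2)\times_{K_-}S^2$, where $K_-$ acts by
rotations.

Each point of this space is uniquely of the form $[q,\beta]$ with $q\in L$
and $\beta\in S^2$. For a scalar $z\in Z$ put $\delta(z)=\diag(z^{-1},z)$.
Then $z=\delta(z)D_0(z^2)$, so $z\cdot[q,\beta]=[q\delta(z),z^2\beta]$. The
map $[[q,\beta],x,y]\mapsto(\beta,xq,y)$ is a diffeomorphism
$M\to S^2\times S^4$, under which $A=zr\in\U(2)$ acts by
\[
 (\beta,x,y)\longmapsto(z^2\beta,\;rx\delta(z),\;y).
\]
We have $z^2=\det A$. If $v\in\C^2$ is the second column of the matrix $x$,
then the second column of $rx\delta(z)$ is $Av$. This is \eqref{eq:linear}.

\section{The sections and their self-intersections}

\subsection{The examples with nonnegative curvature}\label{ssec:nonneg}
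Let $S^{k-1}\subset S^{k+2}$ be the great sphere on which $x$ is real. The
orbit of $(p,x,y)$ under \eqref{eq:big} is the product $Gp\times Lx\times\{y\}$.
Hence $c(\R)\times S^{k-1}$ meets all these orbits, and does so orthogonally.
In particular it is horizontal for the projection to $M$. It follows that
\[
 \tilde\iota\colon\R\times S^{k-1}\longrightarrow M,\qquad
 \tilde\iota(t,x,y)=[c(t),x,y],
\]
is an isometric immersion which meets all $G$-orbits orthogonally. By
\eqref{eq:holonomy}, \eqref{eq:simple} and \eqref{eq:relation}, we have
$\tilde\iota(t,x,y)=\tilde\iota(t',x',y')$ if and only if
\begin{equation}\label{eq:same}
 t'=t+jT,\qquad x=x'h^j,\qquad y=y'\qquad\text{for some }j\in\Z.
\end{equation}

For finite $m$, let $\Sigma$ be the quotient of $\R\times S^{k-1}$ by the
group generated by $(t,x,y)\mapsto(t+mT,-x,y)$. For $m=\infty$, let
$\Sigma=\R\times S^{k-1}$. Then $\tilde\iota$ induces an immersion
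$\iota\colon\Sigma\to M$. If $x\neq0$ in \eqref{eq:same}, then $h^j$ is real,
and the two points agree in $\Sigma$. So $\iota$ is injective on the dense
open set $\{x\neq0\}$. It therefore factors through no nontrivial covering
and is a section.

If $x=0$, every $j$ is allowed in \eqref{eq:same}. The point $[c(t),0,y]$
thus has exactly $m$ preimages in $\Sigma$. Since
$\tilde\iota(t+jT,x,y)=[c(t),xh^j,y]$, the tangent space of the $j$th branch
is the projection to $M$ of the horizontal subspace
\[
 \R\,\dot c(t)\oplus\R h^j\oplus T_yS^{k-2}.
\]
The lines $\R h^j\subset\HH$ are different for different branches, so these
tangent spaces are distinct. The self-intersection set is
$\{[c(t),0,y]\}\cong S^1\times S^{k-2}$. For $k=2$ it consists of two
circles, and $\Sigma$ is a flat Klein bottle or cylinder. Together with
Section~\ref{ssec:linear}, this proves Theorem~\ref{thm:example}.

The cases $a=1$ and $a=2$ have $n-k=4$ and $n-k=5$. For $n-k=d\geq6$, take
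the product of the example for $a=1$ with a round sphere $S^{d-4}$, on which
an additional factor $\SO(d-3)$ acts transitively. The section is unchanged.
This gives the examples in Theorem~\ref{thm:range} for $2\leq k\leq n-4$.

\subsection{Chambers with disjoint walls}\label{ssec:walls}
We now recall the construction of \cite{Wie26} in the generality that we
need. Let $K_1,\dots,K_b$ be circles in a compact connected group $G$, let
$s_j\in K_j$ be the involutions, and put $W=\langle s_1,\dots,s_b\rangle$.
Let $C_0$ be a complete connected Riemannian $k$-manifold with boundary
components $F_1,\dots,F_b$, whose metric is a product near the boundary. Glue
the Riemannian products $F_j\times E_{K_j}$ to $G\times C_0$ along
$G\times F_j$. The result is a complete $G$-manifold $M$ with trivial
principal isotropy.

Let $C\subset M$ be the union of $\{e\}\times C_0$ and the collars
$F_j\times\{[e,t]\mid t\geq0\}$. It meets each orbit once and orthogonally.
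Form $\Sigma$ from $W\times C$ by identifying $(w,p)$ with $(ws_j,p)$ whenever
$p$ lies in the $j$th boundary component of $C$. By \eqref{eq:reflect}, the
map $\iota[w,p]=wp$ is a smooth isometric immersion. It is injective over the
interior of $C$, hence a section. A point of its image over the $j$th
boundary component has exactly
\begin{equation}\label{eq:count}
 |W\cap K_j|/2
\end{equation}
preimages.

The singular set has codimension two, so $\pi_1(G\times C_0)\to\pi_1(M)$ is
surjective. The loop $K_j$ contracts in $E_{K_j}$. Thus $M$ is simply
connected if $C_0$ is simply connected and the circles $K_j$ generate
$\pi_1(G)$.

Take $G=\SO(3)$ and $b=3$. Let $K_3$ consist of the rotations about the
vertical axis, and $K_1,K_2$ of the rotations about two horizontal axes. Let
the angle between these axes be $\pi/(2m)$, or an irrational multiple of
$\pi$ if $m=\infty$. Then $W$ preserves the vertical axis, the groups
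$W\cap K_1$ and $W\cap K_2$ have order two, and $W\cap K_3$ has order $2m$.
By \eqref{eq:count}, every self-intersection point has $m$ preimages.

For $k\geq3$, let $C_0$ be $S^k$ with three disjoint open balls removed.
Then $M$ is closed and simply connected of dimension $k+3$. The case $k=3$,
$m=2$ is the example of \cite{Wie26}. For $k=2$, let $C_0$ be a closed disk
with three boundary points removed, with a metric that is a product near the
boundary and makes the three ends flat half-strips. Then $M$ is a complete
simply connected $5$-manifold. All existence statements of
Theorem~\ref{thm:range} are now proved.

\section{A criterion for injectivity}

\subsection{The polar group}\label{ssec:polar}
Let $\iota\colon\Sigma\to M$ be a section of an arbitrary polar action. We
use the following facts from \cite[Section~1]{GZ12}. The immersion is totally
geodesic, and it is injective over the principal stratum. The pointwise
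stabilizer of its image is a principal isotropy group $H$. The \emph{polar
group} $W\subset N_G(H)/H$ is the stabilizer of the image modulo $H$. It acts
on $\Sigma$, the map $\iota$ is equivariant, and $\Sigma/W=M/G$. For
$p\in\Sigma$, the slice representation of $K=G_{\iota(p)}$ is polar, with
section $d\iota(T_p\Sigma)$ and polar group $W_p$. Putting $J=N_K(H)/H$, we
obtain
\begin{equation}\label{eq:index}
 \#\iota^{-1}(\iota(p))=[W\cap J:W_p].
\end{equation}

If $M$ is simply connected, more is known by the work of Alexandrino and
T\"oben \cite{AT06}; see also \cite[Section~2]{GZ12}. There are no exceptional
orbits. The closure $C$ of a component of the regular set of $\Sigma$ is
called a \emph{chamber}. It is simply connected and maps isometrically onto
$M/G$. Its \emph{walls} $F_j$ are the closures of the connected strata of
codimension one. The reflections $s_j$ in the walls generate $W$. For
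$p\in C$, the group $W_p$ is generated by the reflections in the walls
through $p$, and it is also the polar group of the identity component of $K$
acting on the slice. At a generic point of a wall, $K$ is transitive on the
unit sphere of the nontrivial part of the slice, with stabilizer $H$.

Suppose in addition that any two walls are disjoint or meet at right angles.
Let $\Gamma$ be generated by involutions $r_j$, where $r_i$ and $r_j$ are
required to commute exactly when $F_i\cap F_j\neq\emptyset$. Gluing the copies
of $C$ in $\Gamma\times C$ by $(\gamma,p)\sim(\gamma r_j,p)$ for $p\in F_j$
gives a complete Riemannian manifold $\widetilde C$; compare
\cite[Chapter~5]{Dav08}. It is locally isometric to $\Sigma$, and $\Gamma$
acts on it properly discontinuously by isometries. Torsion-free subgroups of
$\Gamma$ act freely, so they are quotients of fundamental groups of complete
manifolds locally isometric to $\Sigma$.

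\subsection{Representations with trivial principal isotropy}
The next lemma is a consequence of the classification of polar
representations.

\begin{lemma}\label{lem:rep}
Let a compact connected group $J$ act polarly on a Euclidean space $V$ with
trivial principal isotropy. Then there is an invariant orthogonal
decomposition $V=V_0\oplus V_1\oplus\dots\oplus V_r$ such that $V_0$ is the
fixed subspace and $J$ acts simply transitively on the product of the unit
spheres of $V_1,\dots,V_r$. In particular, the polar group is $\Z_2^r$.
\end{lemma}

\begin{proof}
By \cite{Dad85}, $J$ has the same orbits as the isotropy representation of a
symmetric space. So the orbits are products of orbits in the irreducible
summands, and we must show that every nontrivial summand has rank one.

If not, two walls of the Weyl chamber meet at an angle less than $\pi/2$. Let
$J'$ be the identity component of the isotropy group at a generic point of
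their intersection. It acts on the nontrivial part of the slice with trivial
principal isotropy, and with the same orbits as the connected isotropy group
$K'$ of an irreducible symmetric space of rank two. Moreover
$J'\subset K'$; see \cite{EH99} and \cite[Section~1]{GZ12}.

The stabilizers of the two walls act simply transitively on spheres, so both
multiplicities lie in $\{1,3\}$. This leaves the spaces
\[
 \SU(3)/\SO(3),\quad \mathrm G_2/\SO(4),\quad
 \SO(5)/\bigl(\SO(2)\times\SO(3)\bigr),\quad
 \SO(7)/\bigl(\SO(2)\times\SO(5)\bigr),
\]
for which $\dim J'$ is $3$, $6$, $4$ and $8$, respectively. In the first three
cases $J'=K'$, and the principal isotropy group is $\Z_2^2$, $\Z_2^2$ and
$\Z_2$, a contradiction. The last case is impossible because proper closed
subgroups of $\SO(5)$ have dimension at most six, so $\SO(2)\times\SO(5)$ has
no closed subgroup of dimension eight.
\end{proof}

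\subsection{The criterion}
From now on $N$ denotes the identity component of $N_G(H)/H$. The following
statement does not require $M$ to be simply connected.

\begin{proposition}\label{prop:criterion}
If $W\cap N$ is an elementary abelian $2$-group, then $\iota$ is injective.
\end{proposition}

\begin{proof}
Fix $p\in\Sigma$, and let $K$ and $J$ be as in \eqref{eq:index}. Let $V$ be
the slice at $\iota(p)$, and put $A=d\iota(T_p\Sigma)\subset V^H$. A regular
vector $v\in A$ has stabilizer $H$, and $V=A\oplus T_v(Kv)$. Taking $H$-fixed
vectors gives $V^H=A\oplus T_v(J^0v)$. So the identity component $J^0$ acts
polarly on $V^H$, with section $A$ and trivial principal isotropy. Decompose
$V^H=V_0\oplus\dots\oplus V_r$ as in Lemma~\ref{lem:rep}. The stabilizer $R$ of
$A$ in $J^0$ has order $2^r$ and is contained in $W_p$.

The group $E=W\cap J^0$ contains $R$, and by assumption it is an elementary
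abelian $2$-group. Hence it has a common unit eigenvector $v_i$ in each $V_i$,
$1\leq i\leq r$, with character $\chi_i\colon E\to\{\pm1\}$. The stabilizer of
$v_1+\dots+v_r$ in $J^0$ is trivial, so $(\chi_1,\dots,\chi_r)$ is injective.
Thus $|E|\leq2^r$, and $E=R\subset W_p$.

Now let $w\in W\cap J$. Then $wA$ is again a section of $J^0$ in $V^H$, so
$gwA=A$ for some $g\in J^0$. This means $gw\in W_p$. In particular
$g\in W\cap J^0=E\subset W_p$, and hence $w\in W_p$. The claim follows from
\eqref{eq:index}.
\end{proof}

\subsection{The groups}
We first check that all involutions of a compact connected group $G$ are
central if and only if $G\cong\SU(2)^i\times T^j$. One direction is clear.
For the other, write $G=(\widetilde G\times T^j)/\Delta$, where $\widetilde G$ is
simply connected and $\Delta$ is a finite central subgroup meeting $T^j$
trivially. In a simple factor of rank at least two, the involution in the
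$\SU(2)$-subgroup of a long root acts by $-1$ on some root space. Its image in
$G$ is then not central. So $\widetilde G=\SU(2)^i$. A nontrivial element of
$\Delta$ has a component $-1\in\SU(2)$. Any square root of that element would
map to a noncentral involution of $G$. Thus $\Delta$ is trivial.

Suppose that all involutions of $G$ are central, and that $M$ is simply
connected. As the action is effective, $H$ contains no nontrivial central
element. So $H$ contains no involution, and is therefore finite of odd order.
The preimage of $\langle s_j\rangle$ in $N_G(H)$ has order $2|H|$, so it
contains an involution, which maps to $s_j$. These lifts are central. Hence
$W$ is generated by commuting involutions, and $\iota$ is injective by
Proposition~\ref{prop:criterion}.

Conversely, let $s\in G$ be a noncentral involution, and let $K_1$ be a circle
containing it. Choose $Y\neq0$ in the Lie algebra with $\Ad(s)Y=-Y$. Then $s$
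acts by inversion on the closure of $\exp(\R Y)$. Let $K_3$ be a circle in this
torus, let $u\in K_3$ have order eight, and put $K_2=uK_1u^{-1}$. Then
$s_2s_1=usu^{-1}s=u^2$ is an element of order four in $K_3$. Add circles
$K_4,\dots,K_b$ which generate $\pi_1(G)$, and apply Section~\ref{ssec:walls}
with $C_0$ the complement of $b$ disjoint open balls in $S^3$. The resulting
manifold is closed and simply connected, and by \eqref{eq:count} its sections
self-intersect. This proves Theorem~\ref{thm:groups}.

\section{Small orbits and positive curvature}

It remains to prove the nonexistence statements of Theorem~\ref{thm:range}.
Throughout this section $M$ is simply connected. By \cite[Theorem~6.1]{AA93}
we may assume $k\geq2$.

\subsection{Orbits of dimension at most three}

\begin{proposition}\label{prop:small}
If $n-k\leq3$ and $\iota$ is not injective, then $G\cong\SO(3)$ and $n-k=3$.
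Moreover, the walls of the chamber are pairwise disjoint, and there are at
least three of them.
\end{proposition}

\begin{proof}
Since $W$ is generated by involutions, Proposition~\ref{prop:criterion} shows
that $N_G(H)/H$ is nonabelian and has positive dimension. The group $H$ acts
effectively on $\mathfrak g/\mathfrak h$, and its fixed subspace is the Lie
algebra of $N$. Hence $H$ embeds in $\mathrm O(2)$, and $\dim G\leq4$. As $G$
is not abelian, $\mathfrak g$ is $\mathfrak{so}(3)$ or
$\mathfrak{so}(3)\oplus\R$.

In the second case $\mathfrak h$ is a line, and it is not central. If
$\mathfrak h\not\subset\mathfrak{so}(3)$, then an element normalizing
$\mathfrak h$ fixes it pointwise, so $N_G(H)$ lies in a maximal torus. If
$\mathfrak h\subset\mathfrak{so}(3)$, then $H^0$ contains the center of the
semisimple factor, which must therefore be trivial. So $G\cong\SO(3)\times S^1$,
and $N_G(H)/H$ is a subquotient of $N_G(H^0)/H^0\cong\Z_2\times S^1$. Either
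way $N_G(H)/H$ is abelian, a contradiction. Since Theorem~\ref{thm:groups}
excludes $\SU(2)$, we have $G\cong\SO(3)$. As $N$ is nontrivial, $H$ is finite
and fixes a nonzero vector of $\mathfrak g$. Thus $H$ is cyclic and $n-k=3$.

Next we show that $G$ has no fixed point. The orbits of a polar representation
of $\SO(3)$ are products of orbits in the irreducible summands, so at most one
summand is nontrivial. The rank of that summand is at most the dimension of
its principal orbits, so its dimension is at most six. It is therefore $\R^3$
or $\R^5$, with principal isotropy $\SO(2)$ or $\Z_2^2$. Neither group is
finite cyclic. Hence all singular isotropy groups are one-dimensional. Then
$|W_p|\leq2$ for all $p$, so the walls are pairwise disjoint.

Finally, suppose that there are at most two walls. Then $W$ is generated by
$s_1$ and at most one other involution. Let $p\in F_1$, and let $J$ be as in
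\eqref{eq:index}. This group acts freely on the unit sphere of the $H$-fixed
subspace in the nontrivial part of the slice. Every involution of $J$ must act
there as $-\mathrm{id}$. So $s_1$ is the only involution in $J$, and it is
central in $J$. In a group generated by two involutions $s_1,s_2$, an element
$w=(s_1s_2)^is_1^\varepsilon$ commutes with $s_1$ only if $(s_1s_2)^{2i}=e$, and
then $w^2=e$. Consequently $W\cap J=\{e,s_1\}=W_p$. The same holds on the other
wall. By \eqref{eq:index}, $\iota$ is injective, contrary to assumption.
\end{proof}

Proposition~\ref{prop:small} completes the proof of
Theorem~\ref{thm:range}(1). For (2), the only case left is $(n,k)=(5,2)$. If $M$
were closed, the chamber would be a compact simply connected surface with at
least three boundary components, which is impossible.

For (3), suppose that $n-k=3$ and $\sec_M\geq0$. The group $\Gamma$ of
Section~\ref{ssec:polar} is then a free product of at least three copies of
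$\Z_2$, so it contains a free group of rank two. The quotient of $\widetilde C$
by this subgroup is complete with $\sec\geq0$, and its fundamental group has a
finitely generated subgroup of exponential growth. This contradicts Milnor's
theorem \cite{Mil68} that such subgroups grow polynomially.

\subsection{Positive curvature}
A complete noncompact manifold of dimension at least two with $\sec>0$ is
contractible \cite{GM69}. Together with Myers' theorem, this shows that every
complete manifold of dimension at least two with $\sec>0$ has finite
fundamental group.

\begin{lemma}\label{lem:commute}
Let a compact connected group act polarly on a simply connected manifold, with
trivial principal isotropy and cohomogeneity at least two. Suppose that the
action is also polar for some complete invariant metric with $\sec>0$. Then,
for the original metric, the wall reflections commute with each other.
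\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rep}, applied to the slice representations, two walls that
meet are orthogonal and their reflections commute. This holds for both
metrics. So it suffices to show that any two walls meet. This is a statement
about the stratified orbit space, and we may check it for the positively
curved metric. If $F_i$ and $F_j$ were disjoint, then $r_ir_j\in\Gamma$ would
have infinite order. The manifold $\widetilde C/\langle r_ir_j\rangle$ would be
complete and positively curved with infinite fundamental group, which is
impossible.
\end{proof}

\begin{proposition}\label{prop:positive}
The section $\iota$ is injective in each of the following cases:
\begin{enumerate}
\item $M$ is noncompact and $\sec_M>0$;
\item the action is equivariantly diffeomorphic to a polar action on a compact
rank one symmetric space.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X$ be the component of the fixed point set $M^H$ that contains
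$\iota(\Sigma)$. It is totally geodesic and $N$-invariant. At a regular point
$x=\iota(p)$ the stabilizer in $N$ is trivial, and
$T_xX=d\iota(T_p\Sigma)\oplus T_x(Nx)$. Hence $N$ acts polarly on $X$, with
trivial principal isotropy, section $\iota$ and polar group $W\cap N$. By
Proposition~\ref{prop:criterion}, it is enough to show that $W\cap N$ is an
elementary abelian $2$-group.

In case (1), $X$ is noncompact because it meets every $G$-orbit. It is complete
and positively curved, hence simply connected, and Lemma~\ref{lem:commute}
applies.

In case (2), let $g_0$ be the symmetric metric, transported to $M$. The
$g_0$-section through $x$ is fixed by $H$, so the argument above shows that $N$
acts polarly on $(X,g_0)$ as well. This is a totally geodesic submanifold of
dimension at least two in a compact rank one symmetric space. So it is a
sphere or a projective space \cite{Wol63}. If it is simply connected, we apply
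Lemma~\ref{lem:commute} again.

Otherwise $(X,g_0)$ is a real projective space, covered by a round sphere $S$
with deck transformation $\tau=-\mathrm{id}$. Let $N'$ be the group of all lifts
of elements of $N$, and let $\widehat N$ be its identity component. Then
$N'=\widehat N\cup\tau\widehat N$, and $N'$ acts freely over the $G$-regular
points of $X$. The action of $\widehat N$ on $S$ is polar for the lifts of both
metrics.

Let $\widehat\Sigma$ be a section of this action that lifts $\iota$, and let $W'$
be the stabilizer of its image in $N'$. The section $\iota$ has at most two
lifts, which differ by $\tau$. So $W'$ maps onto $W\cap N$. The subgroup
$\widehat W=W'\cap\widehat N$ has index at most two in $W'$. It is the polar
group of $\widehat N$, and by Lemma~\ref{lem:commute} it is generated by
commuting wall reflections. If $W'=\widehat W$, we are done.

If not, choose $u\in W'\setminus\widehat W$ preserving a chamber $\widehat C$ of
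$\widehat\Sigma$. Since $u\in\tau\widehat N$, it acts on
$\widehat C\cong S/\widehat N$ in the same way as $\tau$. For the round metric,
the action of $\widehat N$ on $S$ is the restriction of a polar representation.
By Lemma~\ref{lem:rep}, its orbit space is
\[
 \{(v_0,t_1,\dots,t_r)\in V_0\times[0,\infty)^r\mid
 |v_0|^2+t_1^2+\dots+t_r^2=1\}.
\]
The walls are the sets $\{t_i=0\}$, and $\tau$ only changes the sign of $v_0$.
Thus $u$ preserves each wall, and therefore commutes with each wall
reflection. Moreover $u^2$ fixes $\widehat C$ pointwise, so $u^2=e$. Hence $W'$
is an elementary abelian $2$-group, and so is its quotient $W\cap N$.
\end{proof}

By \cite[Theorem~A]{FGT17}, together with \cite{FGT16}, a polar action of
cohomogeneity at least two on a closed simply connected manifold with $\sec>0$
is equivariantly diffeomorphic to a polar action on a compact rank one
symmetric space. So Proposition~\ref{prop:positive} gives part (4), and the
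proof of Theorem~\ref{thm:range} is complete.

\begin{remark}
Part (2) of Proposition~\ref{prop:positive} makes no assumption on the
curvature of the given metric. For instance, if a linear action on a sphere is
polar for the round metric, then its sections are injective for every
invariant polar metric. Theorem~\ref{thm:example} shows that this fails on a
product of two spheres. For singular Riemannian foliations, self-intersecting
sections do occur on spheres \cite{Wie15}. We do not decide whether they can
occur for a polar action on a sphere that is not equivalent to a linear polar
action.
\end{remark}

\end{document}
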